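\documentclass[pra,amsmath,amssymb,preprint]{revtex4-2}

\usepackage{bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}

\begin{document}

\title{Two coupled spins in a variable magnetic field of arbitrary orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the evolution of two hyperfine-coupled spins in a time-dependent magnetic field for any orientation of the field and any hyperfine tensor. The chronologically ordered exponent of the adiabatic representation is controlled by a new inequality. For every $n$-level Hamiltonian linear in the field, the sum of the rotation speeds of all eigenstates is at most a sum of Lorentzians fixed by the exceptional points in the complex field plane. Consequently, for a monotonic sweep, the solution truncated at order $N$ has an error of at most $\ell^{N+1}/(N+1)!$ with $\ell\le\pi n(n-1)/4$, whatever the gaps, the couplings and the sweep rate. For two spins 1/2 this gives $\ell\le3\pi$, which improves to $\ell\le5\pi/2$ for axial symmetry. All three bounds on $\ell$ are optimal. For axial symmetry we give the adiabatic basis in closed form at every angle and show that the levels of inequivalent spins never cross in a nonzero oblique field. We also prove that the usual adiabatic condition is sufficient for every uniform sweep, with an explicit constant that depends only on $n$.
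\end{abstract}

\maketitle

\section{Introduction}

An electron spin coupled to a nuclear spin is both the basic model of magnetic resonance in solids and one of the simplest quantum registers. The anisotropy of the hyperfine interaction (HFI) is useful for controlling such a register, provided that the magnetic field is tilted away from the principal axes of the HFI tensor \cite{Zhang}. The dynamics in a variable field of general orientation is therefore of direct interest.

With $\hbar=1$, the Hamiltonian of the two spins is
\begin{equation}\label{e1}
 H(t)=A_{ik}\sigma_{1i}\sigma_{2k}
 +B_i(t)\bigl(\gamma^{(1)}_{ik}\sigma_{1k}+\gamma^{(2)}_{ik}\sigma_{2k}\bigr),
\end{equation}
where $A_{ik}$ and $\gamma^{(1,2)}_{ik}$ are the hyperfine and gyromagnetic tensors. When a symmetry is present, Eq.~\eqref{e1} splits into two-level problems (see, e.g., \cite{GBNM}). Belousov, Grimaudo, Messina, Migliore and Sergi \cite{BGMMS} used this splitting for an axial tensor and a field parallel or perpendicular to its axis. They wrote the solution in the adiabatic representation as a chronologically ordered exponent and proposed to truncate it for slow fields. They did not estimate the truncation error, and they left arbitrary orientations to future work. The same representation has since been applied to identical spins \cite{BS}.

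A chronological exponent can be written down for any Hamiltonian. The difficulty is to control it, since the nonadiabatic couplings become arbitrarily large at narrow avoided crossings. For two levels and a monotonic field, the integrated coupling is at most $\pi/2$, and Wei and Gro{\ss}mann \cite{WG} used this fact to prove convergence of the Magnus expansion. For more levels, the length of the ground-state path has been bounded in terms of the gap \cite{CXS,HC}. Those bounds do not depend on the number of levels, but they diverge when the gap closes. Han and Choi \cite{HC} also obtain the constant $\pi/2$ when the path stays in a fixed two-dimensional invariant subspace.

The regime of slow fields raises a related problem. The usual adiabatic condition is insufficient in general \cite{MS}, and the standard rigorous bound contains the inverse cube of the gap \cite{JRS}. Comparat \cite{Comparat} showed that the usual condition suffices for real, non-oscillating Hamiltonians, with a constant that depends on the number of changes of monotonicity of certain auxiliary functions.

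In this paper we treat all orientations and all tensors, and we obtain error bounds whose constants depend only on the number of levels. The main step is the pointwise inequality \eqref{main}, which bounds the nonadiabatic couplings by the positions of the complex degeneracies of the Hamiltonian. It gives the optimal bound on the integrated coupling, and with it the uniformly convergent solution \eqref{sol}--\eqref{ell}. A related argument gives the adiabatic estimate \eqref{adiab}, with no hypothesis on reality or on oscillations of the couplings.

Complex degeneracies are known to govern exponentially small transitions \cite{DP}, and they have been pictured as two-dimensional charges in the theory of quantum phase transitions \cite{CHM}. To our knowledge, inequality \eqref{main} has not been noted before. Our proofs borrow the comparison with Green functions from the theory of Bernstein-type inequalities for polynomials and rational functions \cite{Baran,BE,KNT}.

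\section{Time-dependent Hamiltonian with arbitrary field orientation}

Let ${\bf B}(t)={\bf B}_0+b(t){\bf e}$, where the static field ${\bf B}_0$ and the direction ${\bf e}$ are arbitrary. This covers field sweeps, pulses and linearly polarized radiofrequency fields. Then Eq.~\eqref{e1} takes the form
\begin{equation}\label{pencil}
 H(\omega)=H_0+\omega Z,\qquad \omega=\omega(t)\propto b(t),
\end{equation}
with constant Hermitian $n\times n$ matrices $H_0$ and $Z$. Two spins 1/2 have $n=4$. We keep $n$ arbitrary, so that higher spins and quadrupole terms are included. The function $\omega(t)$ is continuous and piecewise smooth. A prime denotes $d/d\omega$, a dot denotes $d/dt$, and $\|\cdot\|$ is the vector or operator norm.

Our main example is the axial model of Ref.~\cite{BGMMS}, in which ${\bf B}_0=0$. We put the $z$ axis along the symmetry axis and the field in the $xz$ plane, at an angle $\theta$ to that axis:
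\begin{equation}\label{axial}
 H=A_\perp(\sigma_{1x}\sigma_{2x}+\sigma_{1y}\sigma_{2y})+A_\|\sigma_{1z}\sigma_{2z}
 +h_x(\sigma_{1x}+\zeta\sigma_{2x})+h_z(\sigma_{1z}+\zeta\sigma_{2z}).
\end{equation}
Here $h_x=\frac12\omega\sin\theta$, $h_z=\frac12\omega\cos\theta$, and $\zeta$ is the ratio of the two magnetic moments. For this model we assume an anisotropic interaction, $A_\|\ne A_\perp$, and inequivalent spins, $|\zeta|\ne1$.

We proceed in three steps. Section~\ref{sec:stat} deals with the eigenstates at a fixed field and their dependence on it. Section~\ref{sec:nonstat} turns this information into a solution of the dynamical problem. Section~\ref{sec:res} gives the results for two spins 1/2 according to the orientation of the field.

\section{Stationary case}\label{sec:stat}

\subsection{Axial interaction at an arbitrary angle}\label{sec:axial}

The matrix \eqref{axial} is real and symmetric, so we can use the known quaternion decomposition of real $4\times4$ matrices \cite{Mackey}. In spin language, the operators
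\[
 {\bf L}=(\sigma_{1x}\sigma_{2y},\ \sigma_{1y},\ \sigma_{1z}\sigma_{2y}),\qquad
 {\bf R}=(\sigma_{1y}\sigma_{2x},\ \sigma_{2y},\ \sigma_{1y}\sigma_{2z})
\]
are two mutually commuting sets of Pauli matrices. Multiplying them out, one finds
\begin{equation}\label{M}
 H=\sum_{a,b}M_{ab}L_aR_b,\qquad
 M=\begin{pmatrix}A_\|&h_x&0\\ \zeta h_x&A_\perp&\zeta h_z\\ 0&h_z&A_\perp\end{pmatrix},
\end{equation}
where $a,b$ run over $x,y,z$.

Write $M=O_L\,{\rm diag}(\lambda_x,\lambda_y,\lambda_z)\,O_R^T$, where $O_L$ and $O_R$ are proper rotations and the real numbers $\lambda_a$ may have either sign. The columns of $O_L$ are eigenvectors of $MM^T$. Those of $O_R$ are eigenvectors of
\begin{equation}\label{C}
 C=M^TM=\begin{pmatrix}
 A_\|^2+\zeta^2h_x^2&ph_x&\zeta^2h_xh_z\\
 ph_x&A_\perp^2+h_x^2+h_z^2&qh_z\\
 \zeta^2h_xh_z&qh_z&A_\perp^2+\zeta^2h_z^2\end{pmatrix},
\end{equation}
where $p=A_\|+\zeta A_\perp$ and $q=(1+\zeta)A_\perp$. The eigenvalues $\lambda_a^2$ of $C$ are
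\[
 \bar\mu+2\rho\cos\Bigl[\frac13\arccos\frac{\det(C-\bar\mu)}{2\rho^3}+\frac{2\pi k}{3}\Bigr],
 \qquad k=0,1,2,
\]
with $\bar\mu=\frac13{\rm Tr}\,C$ and $\rho^2=\frac16{\rm Tr}(C-\bar\mu)^2$.

Let $W_L$ be the spin rotation with $W_LL_aW_L^\dag=\sum_b(O_L)_{ba}L_b$, and define $W_R$ in the same way. Then $T=W_LW_R$ gives $T^\dag HT=\sum_a\lambda_aL_aR_a$, which is diagonal in the Bell basis. The product of the three operators $L_aR_a$ is $-1$, so the energy levels are
\begin{equation}\label{levels}
 \varepsilon_0=-\lambda_x-\lambda_y-\lambda_z,\qquad
 \varepsilon_a=\lambda_x+\lambda_y+\lambda_z-2\lambda_a .
\end{equation}

Define ${\bf u}$ and ${\bf v}$ by $(O_L^TO_L')_{ab}=-\epsilon_{abc}u_c$ and $(O_R^TO_R')_{ab}=-\epsilon_{abc}v_c$, and put $J=O_L^TM'O_R$. For cyclic $(a,b,c)$, differentiation of the decomposition of $M$ gives $J_{ab}=\lambda_av_c-\lambda_bu_c$ and $J_{ba}=\lambda_au_c-\lambda_bv_c$. Hence
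\begin{equation}\label{uv}
 T^\dag T'=-\frac i2({\bf u}\cdot{\bf L}+{\bf v}\cdot{\bf R}),\qquad
 u_c\pm v_c=\frac{J_{ba}\pm J_{ab}}{\lambda_a\mp\lambda_b}.
\end{equation}
This operator has no diagonal elements in the Bell basis, because $L_c$ and $R_c$ anticommute with $L_aR_a$ for $a\ne c$.

We now check that the denominators in Eq.~\eqref{uv} do not vanish in an oblique field, $h_xh_z\ne0$. By Eq.~\eqref{levels}, two levels coincide exactly when $C$ has a multiple eigenvalue $\mu$. In that event $C-\mu=\pm{\bf r}{\bf r}^T$ for a real vector ${\bf r}$. We distinguish three cases, according to how many of $C_{xy},C_{yz},C_{xz}$ vanish.

(i) If exactly one vanishes, the representation $\pm{\bf r}{\bf r}^T$ is impossible.

(ii) If at least two vanish, then $\zeta=0$ and exactly one of $A_\|,A_\perp$ is zero. The matrix $C$ then consists of a zero eigenvalue and a nondiagonal $2\times2$ block. The determinant of the block is $A_\perp^2(A_\perp^2+h_x^2)>0$ or $A_\|^2h_z^2>0$, so the three eigenvalues are distinct.

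(iii) If none vanishes, then $\mu=C_{aa}-C_{ab}C_{ac}/C_{bc}$ for distinct $a,b,c$. Since $p-q=A_\|-A_\perp$, the equations with $a=x$ and $a=z$ give
\[
 \zeta^2h_x^2=\frac{q(A_\|^2-\mu)}{A_\|-A_\perp},\qquad
 \zeta^2h_z^2=\frac{p(\mu-A_\perp^2)}{A_\|-A_\perp}.
\]
Their sum is $\zeta^2(h_x^2+h_z^2)=pq-\zeta^2A_\perp^2+\mu$. The equation with $a=y$, namely $\mu=A_\perp^2+h_x^2+h_z^2-pq/\zeta^2$, then reduces to $\mu=\mu/\zeta^2$. Thus $\mu=0$, and $M$ has rank at most one. This is false, because $M$ has the nonzero minor $\zeta h_xh_z$.

We conclude that \emph{the four levels of the axial model are distinct for all $\omega\ne0$ and $0<\theta<\pi/2$}. At $\omega=0$ the levels are $-A_\|\pm2A_\perp$ and the doublet $A_\|$, spanned by $|{+}{+}\rangle$ and $|{-}{-}\rangle$. The eigenstates are continued analytically through this point.

\subsection{Rotation of the eigenstates and exceptional points}\label{sec:ep}

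We return to the general Hamiltonian \eqref{pencil} and let the field take complex values $z$. Let $\varepsilon_j(z)$, $j=1,\dots,n_0\le n$, be the distinct branches of its eigenvalues, so that permanently degenerate levels are counted once. Their discriminant
\[
 D(z)=\prod_{j<k}\bigl[\varepsilon_j(z)-\varepsilon_k(z)\bigr]^2
\]
is a nonzero real polynomial of degree at most $n_0(n_0-1)$. The polynomial identity $\prod_j(H-\varepsilon_j)=0$ holds for real $z$, hence for all $z$. Wherever $D\ne0$, the spectral projectors are therefore
\begin{equation}\label{Lagrange}
 P_j(z)=\prod_{k\ne j}\frac{H(z)-\varepsilon_k(z)}{\varepsilon_j(z)-\varepsilon_k(z)} .
\end{equation}
They are locally analytic, and they are permuted when $z$ encircles a zero of $D$.

We use Rellich's theorem (\cite{KatoBook}, Theorem II.6.1): for an analytic matrix family that is Hermitian on the real axis, $\varepsilon_j$ and $P_j$ are analytic near every real point, including level crossings. For a nondegenerate level with normalized eigenvector $\psi_j$,
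\[
 \|P_j'\|^2=\sum_{k\ne j}\frac{\|P_kZ\psi_j\|^2}{(\varepsilon_k-\varepsilon_j)^2}.
\]
Thus $\|P_j'\|$ is the angular (Fubini--Study) speed at which the eigenstate rotates as the field changes.

To estimate these speeds, we introduce the reflections $Q_j=2P_j-1$ and the function
\begin{equation}\label{F}
 F(z)=\sum_j\ln\|Q_j(z)\| .
\end{equation}
It has the following three properties.

First, $F$ is single-valued, because it is symmetric in the levels. It is subharmonic where $D\ne0$, because each term is continuous and is the supremum of the subharmonic functions $\ln|\langle\xi_1|Q_j(z)|\xi_2\rangle|$ over unit vectors $\xi_1,\xi_2$.

Second, $Q_j$ is unitary for real $z$. By Rellich's theorem, $F$ tends to zero at every real point. It also tends to zero as $|z|\to\infty$, as one sees by applying that theorem to $H(z)/z=Z+H_0/z$ in the variable $1/z$.

Third, Eq.~\eqref{Lagrange} shows that $\|Q_j\|\prod_{k\ne j}|\varepsilon_j-\varepsilon_k|$ is bounded on bounded sets. Taking the product over $j$, we see that the same is true of $|D|e^F$.

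Let $z_\alpha=x_\alpha+iy_\alpha$ be the distinct zeros of $D$ with $y_\alpha>0$. We define the weight $m_\alpha$ as the smallest nonnegative integer for which $|z-z_\alpha|^{m_\alpha}e^{F(z)}$ is bounded near $z_\alpha$. The zeros with $m_\alpha>0$, where some projector diverges, are the exceptional points. By the third property, $m_\alpha$ does not exceed the multiplicity of the zero. Since nonreal zeros come in conjugate pairs,
\begin{equation}\label{nu}
 \nu\equiv\sum_\alpha m_\alpha\le\frac{n(n-1)}2 .
\end{equation}
In all the upper bounds below, one may replace $m_\alpha$ by the multiplicity.

The function $F(z)+\sum_\alpha m_\alpha\ln|(z-z_\alpha)/(z-z_\alpha^*)|$ is subharmonic in the upper half-plane away from the points $z_\alpha$. It is bounded above near these points, which are therefore removable \cite{Ransford}. It tends to zero on the real axis and at infinity. The maximum principle then gives
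\begin{equation}\label{Blaschke}
 \sum_j\ln\|Q_j(z)\|\le\sum_\alpha m_\alpha\ln\left|\frac{z-z_\alpha^*}{z-z_\alpha}\right|,
 \qquad {\rm Im}\,z>0 .
\end{equation}

We expand both sides at $z=\omega+iy$ for $y\to0^+$. On the real axis, $Q_j$ and $Q_j'$ are Hermitian, and they anticommute because $Q_j^2=1$. Hence
\[
 Q_j(z)^\dag Q_j(z)=1+2y\,iQ_jQ_j'+O(y^2).
\]
The Hermitian matrix $iQ_jQ_j'$ anticommutes with $Q_j$, so its spectrum is symmetric about zero. Its largest eigenvalue is thus its norm, $2\|P_j'\|$, and
\[
 \ln\|Q_j(z)\|=2y\|P_j'(\omega)\|+O(y^2).
\]
Each logarithm on the right of Eq.~\eqref{Blaschke} equals $2yy_\alpha/|\omega-z_\alpha|^2+O(y^2)$. Comparing the terms of order $y$, we obtain our central result: \emph{for all Hermitian $H_0$ and $Z$ and every real $\omega$,}
\begin{equation}\label{main}
 \sum_j\|P_j'(\omega)\|\le\Lambda(\omega)\equiv
 \sum_\alpha\frac{m_\alpha y_\alpha}{(\omega-x_\alpha)^2+y_\alpha^2}.
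\end{equation}
Since $\int\Lambda\,d\omega=\pi\nu$, the total length of the paths of all eigenstates satisfies
\begin{equation}\label{length}
 \sum_j\int_{-\infty}^{\infty}\|P_j'\|\,d\omega\le\pi\nu\le\frac{\pi n(n-1)}2 .
\end{equation}

The last constant is optimal for every $n$. Take $Z={\rm diag}(\kappa_j)$ with distinct $\kappa_j$. Let $H_0$ have diagonal elements $e_j$ and all off-diagonal elements equal to a small $\delta>0$. Choose the $e_j$ so that the lines $e_j+\kappa_j\omega$ cross at $n(n-1)/2$ different fields $\omega_{jk}$. For $z=\omega_{jk}+\delta s$ with bounded complex $s$, first-order degenerate perturbation theory gives
\begin{equation}\label{weak}
 (\varepsilon_j-\varepsilon_k)^2=\delta^2\bigl[(\kappa_j-\kappa_k)^2s^2+4+O(\delta)\bigr].
\end{equation}
By Rouch\'e's theorem, $D$ has two simple nonreal zeros near each $\omega_{jk}$. These exhaust its zeros, so no levels cross at real fields.

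Now fix disjoint windows around the points $\omega_{jk}$. As $\delta\to0$, each of the two eigenstates involved tends to one basis vector at one end of the window and to an orthogonal one at the other end. The length of a path is at least the angle between its end states. Both eigenstates therefore acquire a length of at least $\pi/2-o(1)$ in the window, and the left side of Eq.~\eqref{length} tends to $\pi n(n-1)/2$.

\section{Non-stationary case}\label{sec:nonstat}

\subsection{Arbitrary rate of change of the field}

Following Kato \cite{Kato}, we transport the eigenstates with the anti-Hermitian generator
\[
 K=\sum_jP_j'P_j=\frac12\sum_j[P_j',P_j],
\]
which is analytic for all real $\omega$ and satisfies $P_j'=[K,P_j]$. Let $T(\omega)$ be a unitary solution of $T'=KT$ that diagonalizes $H$ at one field. Then $E=T^\dag HT$ is diagonal at every field. For the axial model in an oblique field, $T$ is the operator $W_LW_R$ of Sec.~\ref{sec:axial}.

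Put $X_j=(1-P_j)KP_j$. Then $P_j'=X_j+X_j^\dag$ and $[P_j',P_j]=X_j-X_j^\dag$, and both operators have the norm $\|X_j\|$. With Eq.~\eqref{main}, this gives
\begin{equation}\label{K}
 \max_j\|P_j'\|\le\|K\|\le\frac12\sum_j\|P_j'\|\le\frac12\Lambda .
\end{equation}

Let $\Phi(t)=\exp[-i\int_0^tE(\omega(t'))dt']$, and write the evolution operator as
\[
 U(t)=T(\omega(t))\,\Phi(t)\,Y(t)\,T^\dag(\omega(0)).
\]
The Schr\"odinger equation $i\dot U=HU$ becomes
\begin{equation}\label{Y}
 \dot Y=-VY,\qquad Y(0)=1,\qquad V=\dot\omega\,\Phi^\dag\,T^\dag T'\,\Phi ,
\end{equation}
where $\|V\|=|\dot\omega|\,\|K\|$. Iterating Eq.~\eqref{Y}, we define the approximation of order $N$ by
\begin{equation}\label{sol}
 U_N(t)=T(\omega(t))\,\Phi(t)\sum_{k=0}^NY_k(t)\;T^\dag(\omega(0)),
 \qquad Y_0=1,\quad Y_k(t)=-\int_0^tVY_{k-1}\,dt' .
\end{equation}
The remainder is exactly
\[
 Y-\sum_{k=0}^NY_k=(-1)^{N+1}\!\!\int\limits_{t>t_1>\dots>t_{N+1}>0}\!\!
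 V(t_1)\cdots V(t_{N+1})\,Y(t_{N+1})\,dt_1\cdots dt_{N+1}.
\]
Since $Y$ is unitary,
\begin{equation}\label{err}
 \|U(t)-U_N(t)\|\le\frac{\ell^{N+1}}{(N+1)!},\qquad
 \ell=\int_0^t\|K\|\,|\dot\omega|\,dt' .
\end{equation}

Suppose that $\omega(t)$ moves monotonically through an interval $I$. The integral of $y_\alpha/|\omega-z_\alpha|^2$ over $I$ is the angle $\phi_\alpha\le\pi$ under which $I$ is seen from $z_\alpha$. From Eqs.~\eqref{K} and \eqref{nu} we find that, \emph{for every Hamiltonian \eqref{pencil} and every monotonic sweep,}
\begin{equation}\label{ell}
 \ell\le\frac12\sum_\alpha m_\alpha\phi_\alpha\le\frac{\pi\nu}2\le\frac{\pi n(n-1)}4 .
\end{equation}
The order needed for a prescribed accuracy can thus be chosen independently of $H_0$, $Z$, the sweep rate and the duration. Exact crossings and arbitrarily narrow avoided crossings are allowed. The constant $\pi n(n-1)/4$ is optimal: by the first inequality in Eq.~\eqref{K}, each window in the example \eqref{weak} contributes at least $\pi/2-o(1)$ to $\ell$. If $\omega(t)$ consists of $r$ monotonic pieces, then $\ell\le r\pi\nu/2$.

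Rotating fields can be treated in the same way. The proof of Eq.~\eqref{main} applies to any Hermitian matrix polynomial of degree $d$, with $z^{-d}H(z)$ used at infinity, and it gives $\nu\le dn(n-1)/2$. For ${\bf B}={\bf B}_0+{\bf b}_1\cos\Omega t+{\bf b}_2\sin\Omega t$, put $x=\tan(\Omega t/2)$. The matrix $(1+x^2)H$ is quadratic in $x$ and has the same projectors as $H$. Hence $\ell\le\pi n(n-1)/2$ per period, for all amplitudes, polarizations and frequencies.

\subsection{Slowly varying field}

Let $\omega(t)$ be monotonic and twice continuously differentiable, with $|\dot\omega|\le\beta$. Suppose that one level $\varepsilon=\varepsilon_j$ is nondegenerate on the compact interval $I$ swept by the field. The other levels may cross each other. Let $\psi$ be the normalized eigenvector, with $\langle\psi|\psi'\rangle=0$, and let $P=P_j$. We set
\[
 S=\sum_{k\ne j}\frac{P_k}{\varepsilon_k-\varepsilon_j},\qquad w=S\psi'=-S^2Z\psi ,
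\]
and
\begin{equation}\label{eta}
 \eta=\max_I\|w\|
 =\max_I\Bigl[\sum_{k\ne j}\frac{\|P_kZ\psi\|^2}{(\varepsilon_k-\varepsilon_j)^4}\Bigr]^{1/2}.
\end{equation}
The usual adiabatic condition is $\beta\eta\ll1$. We may assume $\eta>0$, since otherwise $\psi$ is constant.

We begin with the standard integration by parts \cite{Kato}. Let $\gamma(t)=\int_0^t\varepsilon\,dt'$ and $\Xi=e^{-i\gamma}U^\dag$. Then $\dot\Xi=i\Xi(H-\varepsilon)$. Since $(H-\varepsilon)\psi=0$ and $\psi'=(H-\varepsilon)w$,
\[
 \frac d{dt}(\Xi\psi)=\dot\omega\,\Xi\psi'=-i\dot\omega\,\dot\Xi w .
\]
Integrating by parts and using the unitarity of $\Xi$, we get
\begin{equation}\label{parts}
 \bigl\|U(t)\psi(\omega(0))-e^{-i\gamma(t)}\psi(\omega(t))\bigr\|
 \le2\beta\eta+\eta\int_0^t|\ddot\omega|\,dt'+\beta\int_I\|w'\|\,d\omega .
\end{equation}
It remains to bound the last integral by a multiple of $\eta$. This requires an analogue, for algebraic matrix functions, of Spijker's bound on the length of a rational curve \cite{Spijker}.

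Consider the Hermitian matrix
\[
 G=SP'+P'S=|w\rangle\langle\psi|+|\psi\rangle\langle w| .
\]
Since $\langle\psi|w\rangle=0$, we have $\|G\|=\|w\|$. The number $\langle\psi|w'\rangle=-\langle\psi'|S|\psi'\rangle$ is real, so $G'\psi=(1+P)w'$. It follows that $\|w'\|\le\|G'\|$, and it suffices to prove
\begin{equation}\label{TV}
 \int_I\|G'\|\,d\omega\le4\pi n(n-1)\max_I\|G\| .
\end{equation}

Both sides of Eq.~\eqref{TV} are continuous in $H_0$ and $Z$ while the level stays nondegenerate on $I$. We may therefore assume that $D$ has $n(n-1)$ simple zeros. Indeed, this property fails only on the zero set of a polynomial in the matrix elements, and the example \eqref{weak} shows that this polynomial is not identically zero.

Under this assumption, $G$ is meromorphic on the compact Riemann surface ${\cal X}$ of the algebraic function $\varepsilon(z)$. It is regular wherever $\varepsilon$ is a simple eigenvalue. It is also regular above $z=\infty$, because $Z$ has a simple spectrum when $D$ has full degree. Its only possible poles are thus the branch points, of which there are at most $n(n-1)$.

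At a branch point $z_*$, exactly two levels $\varepsilon$ and $\tilde\varepsilon$ meet. Their difference has a simple zero in the local coordinate $\tau=(z-z_*)^{1/2}$. By Eq.~\eqref{Lagrange}, $P=O(\tau^{-1})$, and so $P'=O(\tau^{-3})$. The sum $\Pi=P+\tilde P$ of the two projectors is regular, and $PP'+P'P=P'$. Therefore
\[
 G=\frac{\Pi P'+P'\Pi-P'}{\tilde\varepsilon-\varepsilon}+O(\tau^{-3})=O(\tau^{-4}).
\]

Let $\Gamma\subset{\cal X}$ be the arc traced by our level above $I$. It contains no branch point. For each branch point, take the Green function of ${\cal X}\setminus\Gamma$ that behaves as $-\ln|\tau|$ there, and let $\Psi$ be four times the sum of these functions. Then $\Psi$ vanishes on $\Gamma$. Each Green function has total flux $2\pi$ through the two sides of $\Gamma$, so the normal derivatives $\partial_\pm\Psi$ on these sides satisfy
\begin{equation}\label{flux}
 \int_I(\partial_+\Psi+\partial_-\Psi)\,d\omega\le8\pi n(n-1).
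\end{equation}

For a fixed unit vector $\xi$, the meromorphic function $f=\langle\xi|G|\xi\rangle/\eta$ maps $\Gamma$ into $[-1,1]$. Put $g(f)=\ln|f+\sqrt{f^2-1}|$, with the branch for which $g\ge0$. This function vanishes on $\Gamma$ and is subharmonic on ${\cal X}$ away from the poles. Near a pole it is at most $-4\ln|\tau|+{\rm const}$. The maximum principle gives $g(f)\le\Psi$.

Writing $f=\cosh(g+i\varphi)$, we see that $|{\rm Im}f|\le\sinh g\le\sinh\Psi$. At an interior point of $I$ we have ${\rm Im}f(\omega\pm iy)=\pm yf'(\omega)+O(y^2)$, so that $|f'|\le\partial_\pm\Psi$. Since $G'$ is Hermitian, the supremum over $\xi$ yields
\[
 \|G'\|\le\frac\eta2(\partial_+\Psi+\partial_-\Psi).
\]
Together with Eq.~\eqref{flux}, this proves Eq.~\eqref{TV}.

Inserting Eq.~\eqref{TV} into Eq.~\eqref{parts}, we find that, \emph{for every Hamiltonian \eqref{pencil} and every level that stays nondegenerate during a monotonic sweep,}
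\begin{equation}\label{adiab}
 \bigl\|U(t)\psi(\omega(0))-e^{-i\gamma(t)}\psi(\omega(t))\bigr\|
 \le\bigl[2+4\pi n(n-1)\bigr]\beta\eta+\eta\int_0^t|\ddot\omega|\,dt' .
\end{equation}
The last term is absent for a uniform sweep. The usual adiabatic condition then controls the state, including its phase, over an arbitrarily long range of fields.

\section{Results and discussions}\label{sec:res}

\subsection{Field parallel or perpendicular to the symmetry axis ($\theta=0,\ \pi/2$)}

At these angles the axial Hamiltonian splits into blocks of size at most two \cite{BGMMS}. Apart from a multiple of the identity, each two-level block has the form $\frac12\kappa\omega\sigma_z+c\,\sigma_x$. For $c\ne0$ it contributes a unit weight at the point $iy$, where $y=2|c/\kappa|$. Explicitly,
\[
 y=\left|\frac{4A_\perp}{1-\zeta}\right|\quad(\theta=0),\qquad\qquad
 y=\left|\frac{2(A_\|\pm A_\perp)}{1\mp\zeta}\right|\quad(\theta=\pi/2).
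\]
Crossings between different blocks add no weight, since the projectors of each block are computed within it.

Both eigenstates of a block rotate with the speed $y/[2(\omega^2+y^2)]$, which is the modulus of the derivative of the mixing angle of Ref.~\cite{BGMMS}. Thus Eq.~\eqref{main} is an equality at every field for these two orientations. The limit $N\to\infty$ of Eq.~\eqref{sol} is the chronological-exponent solution of that work. Applied to each block, Eq.~\eqref{err} bounds its truncation error with $\ell\le\pi/2$, the two-level constant of Refs.~\cite{WG,HC}.

\subsection{Field oblique to the symmetry axis ($0<\theta<\pi/2$)}

Here the solution is Eq.~\eqref{sol}, with the levels \eqref{levels} and the couplings \eqref{uv}. The polynomial $D$ has degree at most 12 and is nonnegative on the real axis. Because of the zero-field doublet, it has at least a double zero at $\omega=0$. Hence $\nu\le5$, and every monotonic sweep satisfies
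\begin{equation}\label{five}
 \ell\le\frac{5\pi}2 .
\end{equation}
Time reversal maps $H(\omega)$ to $H(-\omega)$, so $\|K\|$ is even in $\omega$. If the field does not change sign, we thus have $\ell\le5\pi/4$. In that case Eq.~\eqref{err} with $N=15$ guarantees an error below $2\times10^{-4}$ for all angles, hyperfine constants and rates.

To see that Eq.~\eqref{five} is optimal, fix $A_\|>0$ and $0<|\zeta|<1$, and put $\theta=\delta$ and $A_\perp=\delta A_\|$. At $\delta=0$ the product states are eigenstates, with the energies
\[
 A_\|\pm\tfrac12(1+\zeta)\omega,\qquad -A_\|\pm\tfrac12(1-\zeta)\omega .
\]
They cross in pairs at the four fields $\pm2A_\|$ and $\pm2A_\|/\zeta$. For $\delta>0$ these crossings are avoided, by Sec.~\ref{sec:axial}. The crossing of $|{+}{-}\rangle$ and $|{-}{+}\rangle$ at $\omega=0$ is also avoided, since the splitting there is $4A_\perp$. As in Sec.~\ref{sec:ep}, each of five disjoint windows contributes at least $\pi/2-o(1)$ to $\ell$. For a sweep through all of them, $\ell\to5\pi/2$ as $\delta\to0$.

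This example also shows that the criterion $|\dot\omega|/\omega^2\ll1$ of Ref.~\cite{BGMMS} cannot be carried over to oblique fields. Sweep through the window around $\omega=2A_\|$ at a fixed rate, however small, starting from one of the two levels involved. As $\delta\to0$, the system stays in its initial product state, while the two eigenstates are interchanged. The transition probability therefore tends to one. A valid criterion follows from Eq.~\eqref{adiab} with $n=4$: for a uniform sweep, the error of the adiabatic approximation is at most $(2+48\pi)\beta\eta$.

\subsection{Hyperfine interaction without axial symmetry}

For arbitrary tensors in Eq.~\eqref{e1}, and arbitrary ${\bf B}_0$ and ${\bf e}$, the levels are the roots of a quartic. The projectors and $K$ follow from Eq.~\eqref{Lagrange}. For every monotonic sweep, Eq.~\eqref{ell} gives
\begin{equation}\label{six}
 \ell\le3\pi .
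\end{equation}

This bound is optimal already within the class \eqref{e1}. Add a rhombic term $\delta_1(\sigma_{1x}\sigma_{2x}-\sigma_{1y}\sigma_{2y})$ to the preceding example. The splitting of the doublet near zero field becomes
\[
 \sqrt{(1+\zeta)^2\omega^2\cos^2\theta+16\delta_1^2}+O(\omega^2+\delta_1^2).
\]
It is nonzero throughout a small window $|\omega|\le\omega_0$ for all small $\delta_1\ne0$. As $\delta_1\to0$, the upper state of the doublet tends to $|{+}{+}\rangle$ at one end of this window and to $|{-}{-}\rangle$ at the other, up to terms $O(\omega_0)$. In this limit the window contributes at least $\pi/2-O(\omega_0)$ to $\ell$.

Outside the window the axial spectrum is simple, so the rest of $\ell$ tends to its axial value. The part of the axial value that lies inside the window vanishes as $\omega_0\to0$, because the axial $K$ is analytic at $\omega=0$. Letting $\delta_1\to0$, then $\omega_0\to0$, and then $\delta\to0$, we obtain $\ell\to5\pi/2+\pi/2=3\pi$.

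If approximations that are exactly unitary are preferred, Eq.~\eqref{Y} can be solved by the Magnus expansion, which converges when $\ell<\pi$ \cite{Casas}. Divide the field axis into four intervals that carry equal shares of $\int\Lambda\,d\omega$. On each of them $\ell\le3\pi/4$. The operator $Y$ of any monotonic sweep is therefore a product of at most four exponentials with convergent Magnus series, and the division points do not depend on the rate. Three factors suffice for the axial model. This extends the two-level convergence result of Ref.~\cite{WG} to two coupled spins.

\section{Conclusion}

The adiabatic representation gives a controlled solution of the two-spin problem for every field orientation and every hyperfine tensor. By inequality \eqref{main}, each exceptional point, counted with its weight, can add at most $\pi/2$ to the integrated nonadiabatic coupling. The series \eqref{sol} therefore converges factorially and uniformly over all monotonic sweeps. The bounds \eqref{ell}, \eqref{five} and \eqref{six} on the integrated coupling cannot be lowered. For slow sweeps, Eq.~\eqref{adiab} turns the usual adiabatic condition into an error bound.

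The solution is a series of iterated integrals, and we do not claim an elementary closed form for its sum. Nor do we claim that the constant in Eq.~\eqref{adiab} is optimal. All our constants grow as $n^2$, so the bounds are most useful for few-level systems such as paramagnetic centers, radicals and small spin registers.

\begin{thebibliography}{99}

\bibitem{Zhang} Y. Zhang, C. A. Ryan, R. Laflamme, and J. Baugh, Phys. Rev. Lett. {\bf 107}, 170503 (2011).

\bibitem{GBNM} R. Grimaudo, Yu. Belousov, H. Nakazato, and A. Messina, \emph{Time evolution of a pair of distinguishable interacting spins subjected to controllable and noisy magnetic fields}, arXiv:1703.07673.

\bibitem{BGMMS} Yu. Belousov, R. Grimaudo, A. Messina, A. Migliore, and A. Sergi, \emph{New approach to describe two coupled spins in a variable magnetic field}, arXiv:2011.11569.

\bibitem{BS} Yu. Belousov and D. Safin, \emph{The polarization behavior of a system of two interacting identical spins 1/2 in adiabatically varying magnetic field}, arXiv:2610.08147.

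\bibitem{WG} C. Wei and F. Gro{\ss}mann, \emph{Higher order Magnus expansions for driven two-level quantum dynamics}, arXiv:2603.13821.

\bibitem{CXS} H.-T. Chiang, G. Xu, and R. D. Somma, Phys. Rev. A {\bf 89}, 012314 (2014).

\bibitem{HC} M. Han and S. Choi, \emph{Bounds on adiabatic path geometry from the width class of the gap profile}, arXiv:2609.39286.

\bibitem{MS} K.-P. Marzlin and B. C. Sanders, Phys. Rev. Lett. {\bf 93}, 160408 (2004).

\bibitem{JRS} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. {\bf 48}, 102111 (2007).

\bibitem{Comparat} D. Comparat, Phys. Rev. A {\bf 80}, 012106 (2009).

\bibitem{DP} J. P. Davis and P. Pechukas, J. Chem. Phys. {\bf 64}, 3129 (1976); J.-T. Hwang and P. Pechukas, J. Chem. Phys. {\bf 67}, 4640 (1977).

\bibitem{CHM} P. Cejnar, S. Heinze, and M. Macek, Phys. Rev. Lett. {\bf 99}, 100601 (2007).

\bibitem{Baran} M. Baran, J. Approx. Theory {\bf 69}, 156 (1992).

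\bibitem{BE} P. Borwein and T. Erd\'elyi, Mathematika {\bf 43}, 413 (1996).

\bibitem{KNT} S. Kalmykov, B. Nagy, and V. Totik, Acta Math. {\bf 219}, 21 (2017).

\bibitem{Mackey} N. Mackey, SIAM J. Matrix Anal. Appl. {\bf 16}, 421 (1995).

\bibitem{KatoBook} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995), Sec.~3.6.

\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).

\bibitem{Spijker} M. N. Spijker, BIT {\bf 31}, 551 (1991).

\bibitem{Casas} F. Casas, J. Phys. A: Math. Theor. {\bf 40}, 15001 (2007).

\end{thebibliography}

\end{document}
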